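\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}

\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Measure extension and the vanishing of Ext]{Measure extension and the problems of Whitehead, Baer and Kulikov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The product measure extension axiom (PMEA) says that the usual measure on each Cantor cube extends to a $2^{\aleph_0}$-additive measure on all subsets. We prove that it implies that every Whitehead group is free. More generally, under PMEA we determine all torsion-free groups $G$ with $\Ext(G,N)=0$ whenever $N$ is torsion or has cardinality less than the continuum. This answers Baer's problem and, together with the singular cardinal hypothesis, Kulikov's problem in every cardinal. The results come from a decomposition theorem for complexes over arbitrary rings. PMEA also implies that all coseparable groups are free, which is false in G\"odel's universe. If the continuum is merely real-valued measurable, then the Whitehead groups of cardinality at most $2^{2^{\aleph_0}}$ are free, and this bound cannot be improved.
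\end{abstract}

\maketitle

\section{Introduction}

One of the oldest tasks of abelian group theory is to decide for which pairs of groups $\Ext(G,N)$ vanishes. Three classical questions belong here. Baer \cite{Ba} asked for a description of the pairs with $G$ torsion-free and $N$ torsion, and gave one for countable $G$. Whitehead asked whether $\Ext(G,\Z)=0$ forces $G$ to be free. Kulikov \cite[Question 1.66]{KN} asked whether, for $N$ torsion and $\lambda$ uncountable, the torsion-free groups $G$ of cardinality at most $\lambda$ with $\Ext(G,N)=0$ all embed into one of them. Such a group is called \emph{$\lambda$-universal for $N$}.

All three questions are sensitive to set theory. Shelah \cite{Sh1,Sh2} proved that Whitehead groups are free if $V=L$, but need not be free under Martin's axiom. Under $V=L$, Eklof and Trlifaj \cite{ET1} showed that the groups $G$ with $\Ext(G,N)=0$ are built from pieces whose size is bounded in terms of $N$, and Str\"ungmann \cite{St} obtained universal groups for a large class of torsion groups. Shelah and Str\"ungmann \cite{SS} used uniformization to construct a model of GCH in which Kulikov's question has a negative answer. Apart from diamond principles, the main source of positive results has been Cohen forcing. Starting from a supercompact cardinal, Mekler and Shelah \cite{MS} added Cohen reals to make every coseparable group free. More recently, Bergfalk, Lambie-Hanson and \v{S}aroch \cite{BLS} showed that a non-free group $G$ is not Whitehead after adding $|G|$ Cohen reals. They connected this with the solution of the condensed Whitehead problem by Clausen and Scholze; see also \cite{UW}.

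In this paper we settle these questions from a hypothesis of measure theory. Write $\cc=2^{\aleph_0}$. The \emph{product measure extension axiom} PMEA states that, for every $\kappa$, the product measure on $2^\kappa$ extends to a $\cc$-additive measure defined on all subsets. Kunen proved it consistent relative to a strongly compact cardinal (see \cite[\S 555]{Fr}), and Nyikos \cite{Ny} derived the normal Moore space conjecture from it. It contradicts the continuum hypothesis and even $2^{\aleph_0}<2^{\aleph_1}$, so the weak diamond on $\omega_1$ is not available. As far as we know, PMEA has not been applied to the problems above.

Our main result, Theorem \ref{main}, holds over every ring. Its simplest case is the following consequence of PMEA. \emph{If a system of linear equations, of any size, is solvable for every right-hand side in a module $N$ with $|N|<\cc$, then it can be reordered into block triangular form with countable blocks having the same property.} The reason is that a measure on all subsets makes an arbitrary choice of solutions measurable. We prove in ZFC that measurable solvability forces the triangular form.

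It follows that PMEA implies that every Whitehead group is free. The same holds for Whitehead modules over every principal ideal domain of cardinality less than $\cc$, while the $p$-adic integers are a counterexample of cardinality $\cc$. Next we obtain an explicit description of all torsion-free $G$ with $\Ext(G,N)=0$, for $N$ torsion or $|N|<\cc$. If the singular cardinal hypothesis holds as well, a reduced torsion group has a $\lambda$-universal group exactly when $\lambda\geq\cc$ or it has only finitely many non-zero bounded primary components. A separate argument shows that the conclusion of Mekler and Shelah, which fails under CH, is also a consequence of PMEA.

Weaker hypotheses give the results up to a bound. If Lebesgue measure extends to all sets of reals, then Whitehead groups are free at least up to the first weakly inaccessible cardinal. If $\cc$ is real-valued measurable, they are free up to cardinality $2^{\cc}$. The construction of \cite{SS} shows that the latter bound is optimal.

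Groups are abelian, modules are left modules over a ring $R$, and countable includes finite. A group is \emph{filtered} by a class if it is the union of a continuous chain of subgroups, starting at $0$, whose successive quotients are isomorphic to members of the class. Our general references are \cite{Fu}, \cite{EM} and \cite{GT} for algebra, \cite{J} for set theory and \cite{Fr} for measure theory.

\section{Total measures}

In this section we isolate the hypothesis that we need and translate it into algebra. A \emph{total measure} on a set $\Omega$ is a countably additive probability measure defined on all subsets of $\Omega$. It is \emph{$\theta$-additive} if unions of fewer than $\theta$ null sets are null. For infinite $\kappa$, let $\B_\kappa$ be the measure algebra of the product measure on $2^\kappa$. Isomorphisms of measure algebras are understood to preserve measure.

\begin{definition}
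Let $\lambda$ be infinite and $\aleph_1\leq\theta\leq\cc$. We write $\ME(\lambda,\theta)$ if there is a $\theta$-additive total measure whose measure algebra is isomorphic to $\B_\kappa$ for some $\kappa\geq\lambda$.
\end{definition}

\begin{lemma}\label{hyp}
\begin{enumerate}
\item PMEA implies $\ME(\lambda,\cc)$ for every $\lambda$.
\item If $\cc$ is real-valued measurable, then $\ME(2^{\cc},\cc)$ holds.
\item If Lebesgue measure on $[0,1]$ extends to a total measure, then $\ME(\theta^+,\theta)$ holds for some weakly inaccessible $\theta\leq\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Maharam's theorem, an atomless probability space splits into countably many parts whose normalized measure algebras have the form $\B_{\kappa_n}$. Restriction to a part preserves totality and additivity.

For (i), extend the measure on $2^{\lambda^+}$. The coordinates give $\lambda^+$ sets whose pairwise symmetric differences have measure $1/2$. If all $\kappa_n$ were at most $\lambda$, the measure algebra would have a metrically dense subset of size at most $\lambda$, which is impossible.

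In (ii) there is an atomless $\theta$-additive total measure on $\theta=\cc$. In (iii), Ulam's theorem gives such a measure on some weakly inaccessible $\theta\leq\cc$. We may assume that its algebra is $\B_\kappa$. Gitik and Shelah proved that then $\kappa\geq\theta^+$ (\cite{GS1}, \cite[\S 543]{Fr}), and that $\kappa=2^{\cc}$ if $\theta=\cc$ (\cite[Theorem 1.1]{GS2}).
\end{proof}

\begin{definition}
For a module $N$, let $L_\kappa(N)$ be the module of functions $2^\kappa\to N$ with countable range and with fibres in the $\sigma$-algebra generated by the coordinates, modulo equality almost everywhere.
\end{definition}

Every such function depends on only countably many coordinates. For $t<\kappa$ let $\varepsilon_t:2^\kappa\to\{0,1\}$ be the $t$-th coordinate, and put
\[ (\partial_tu)(x)=u(x^1)-u(x^0), \]
where $x^j$ is $x$ with its $t$-th coordinate replaced by $j$. Preimages of null sets under $x\mapsto x^j$ are null, so $\partial_t$ is an endomorphism of $L_\kappa(N)$. Clearly
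\begin{equation}\label{partial}
\partial_tu=0\quad\text{and}\quad\partial_t(\varepsilon_tu)=u\qquad\text{if $u$ does not depend on $t$.}
\end{equation}

\begin{lemma}\label{quotient}
Let $\Omega$ carry a $\theta$-additive total measure with algebra $\B_\kappa$, and let $|N|<\theta$. Then there is an exact sequence of modules
\[ 0\longrightarrow N_0\longrightarrow N^\Omega\longrightarrow L_\kappa(N)\longrightarrow0, \]
where $N_0$ consists of the functions that vanish almost everywhere.
\end{lemma}

\begin{proof}
All fibres of a function $\Omega\to N$ are measurable. Only countably many have positive measure, and the union of the others is null because $|N|<\theta$. Thus taking fibres identifies $N^\Omega/N_0$ with the set of families $\langle a_y:y\in N\rangle$ of pairwise disjoint elements of $\B_\kappa$ with supremum $1$. The same description holds for $L_\kappa(N)$, and the module operations are given by the same Boolean formulas.
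\end{proof}

\section{$(N,k)$-triangular complexes}

Everything in this section is proved in ZFC. By a \emph{complex} we mean a complex $P$ of free modules with differentials $d:P_i\to P_{i-1}$, such that $P_i=0$ for all large $i$, together with a basis of each $P_i$. The disjoint union of these bases is called the \emph{basis} of $P$ and is denoted by $I$.

A set $A\subseteq I$ is \emph{closed} if it spans a subcomplex, which we also call $A$. Unions and intersections of closed sets are closed, and every element of $I$ lies in a countable closed set. For closed $A\subseteq B$, the quotient complex $B/A$ has basis $B\setminus A$. We write $H^i(P,N)$ for the cohomology of $\Hom_R(P,N)$. Thus an $i$-cocycle is a homomorphism $z:P_i\to N$ with $zd=0$, and it is a coboundary if $z=fd$ for some $f:P_{i-1}\to N$.

\begin{definition}
Let $N$ be a module and $k$ an integer. A complex $P$ is \emph{$(N,k)$-acyclic} if $H^i(P,N)=0$ for all $i\geq k$. It is \emph{$(N,k)$-triangular} if $I$ is the union of a continuous chain of closed sets $I_\alpha$, with $I_0=\emptyset$, such that for every $\alpha$
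\begin{enumerate}
\item the \emph{block} $I_{\alpha+1}\setminus I_\alpha$ is countable;
\item $I_{\alpha+1}/I_\alpha$ is $(N,k)$-acyclic.
\end{enumerate}
Once the blocks are fixed, a closed set that is a union of blocks is called \emph{full}.
\end{definition}

For example, a complex $P_1\to P_0$ is the left-hand side of a system of linear equations. It is $(N,1)$-acyclic when the system is solvable in $N$ for every right-hand side.

By concatenating chains, the union of a continuous chain of closed sets starting at $\emptyset$ is triangular if all successive quotients are. The next two lemmas are the forms that the lemmas of Eklof and Hill take in our setting.

\begin{lemma}\label{eklof}
An $(N,k)$-triangular complex is $(N,k)$-acyclic.
\end{lemma}

\begin{proof}
Let $z$ be an $i$-cocycle with $i\geq k$. We define $f$ on $I_\alpha$ by recursion so that $z=fd$ on $I_\alpha$, taking unions at limits. Given $f$ on $I_\alpha$, extend it by zero to $I_{\alpha+1}$. Then $z-fd$ is a cocycle of $I_{\alpha+1}/I_\alpha$, so it equals $gd$ for some $g$ vanishing on $I_\alpha$. Replace $f$ by $f+g$.
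\end{proof}

\begin{lemma}\label{hill}
Let $P$ be $(N,k)$-triangular with fixed blocks. Unions of full sets are full, and every element of $I$ lies in a countable full set. If $A\subseteq B$ are full, then $B/A$ is $(N,k)$-triangular.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second, alternately add blocks and pass to the smallest closed superset, $\omega$ times. For the third use the chain $A\cup(B\cap I_\alpha)$. Each non-empty difference is a block $D$ of $P$. In both chains, the quotient with basis $D$ is obtained by deleting from $d$ all coordinates outside $D$.
\end{proof}

The following application of Banach's open mapping argument explains the role of the continuum.

\begin{lemma}\label{countable}
Let $|N|<\cc$ and let $P$ be an $(N,k)$-acyclic complex with countable basis. Then $P$ is $(N^{(\mu)},k)$-acyclic for every cardinal $\mu$.
\end{lemma}

\begin{proof}
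Fix $i\geq k$. Let $C=\Hom_R(P_{i-1},N)$, let $Z$ be the group of $i$-cocycles, and let $D:C\to Z$ be the surjection $f\mapsto fd$. Write $I$ as the union of finite sets $\emptyset=J_0\subseteq J_1\subseteq\cdots$. Let $C_m\subseteq C$ and $Z_m\subseteq Z$ consist of the maps that vanish on those elements of $J_m$ which lie in their domain.

Fix $m$ and put $H=\bigcap_n(D(C_m)+Z_n)$. Its index in $Z$ is at most $|N|^{|J_m|}<\cc$. We claim that $H$ contains some $Z_n$. Otherwise we can choose $n_0<n_1<\cdots$ and $w_j\in Z_{n_j}$ with $w_j\notin H+Z_{n_{j+1}}$. The sums $\sum_{j\in X}w_j$ for $X\subseteq\omega$ are pointwise finite and belong to $Z$. Considering the first place where two sets $X$ differ, we see that these sums are pairwise incongruent modulo $H$. This contradicts the bound on the index.

Hence there are $0=n(0)<n(1)<\cdots$ with $Z_{n(m)}\subseteq D(C_m)+Z_{n(m+1)}$. For $z\in Z_{n(m)}$, iterating this inclusion gives $g_j\in C_j$ $(j\geq m)$ with $z=D(\sum_j g_j)$. So $Z_{n(m)}\subseteq D(C_m)$.

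An $i$-cocycle with values in $N^{(\mu)}$ is a family $\langle z_\alpha:\alpha<\mu\rangle$ in $Z$ such that, for each $n$, we have $z_\alpha\in Z_n$ for all but finitely many $\alpha$. If $z_\alpha=0$, put $f_\alpha=0$. Otherwise take the largest $m$ with $z_\alpha\in Z_{n(m)}$, and choose $f_\alpha\in C_m$ with $Df_\alpha=z_\alpha$. Every basis element of $P_{i-1}$ is killed by all but finitely many $f_\alpha$. Thus the $f_\alpha$ form the required map into $N^{(\mu)}$.
\end{proof}

We also need a version of Shelah's singular compactness theorem \cite{Sh2}. We include the proof, which follows Hodges \cite{Ho}.

\begin{proposition}\label{singular}
Suppose that $\lambda=|I|$ is singular. Let $\T$ be a family of closed sets which is closed under unions, and such that every element of $I$ lies in a countable member of $\T$. If all members of $\T$ of size less than $\lambda$ are $(N,k)$-triangular, then so is $P$.
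\end{proposition}

\begin{proof}
For infinite $\mu<\lambda$ consider the following game. In round $n<\omega$, Player I names $Y_n\subseteq I$ of size at most $\mu$. Player II answers with a closed set $B_n\supseteq B_{n-1}\cup Y_n$ of size at most $\mu$ such that $B_n/B_{n-1}$ is triangular. Here $B_{-1}=\emptyset$. Player II wins if she can always move.

We claim that she has a winning strategy. If not, Player I has one, by the Gale--Stewart theorem. Choose a continuous chain $\langle C_\alpha:\alpha<\mu^+\rangle$ in $\T$, with $|C_\alpha|\leq\mu$, such that $C_0$ contains his first move and $C_{\alpha+1}$ contains his answers to all positions in which Player II has used only sets $C_\beta$ with $\beta\leq\alpha$. The union $C$ lies in $\T$ and has size less than $\lambda$, so it is triangular. For a club of $\alpha$, the set $C_\alpha$ is full in $C$. By Lemma \ref{hill}, Player II defeats the strategy by playing $C_{\alpha_0},C_{\alpha_1},\dots$ with $\alpha_0<\alpha_1<\cdots$ from this club. The claim follows.

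Let $\langle\mu_\xi:\xi<\cf\lambda\rangle$ be an increasing continuous sequence of cardinals with supremum $\lambda$ and $\mu_0\geq\cf\lambda$. Play the games for all $\mu_\xi$ simultaneously, with Player II following her winning strategies, and call her moves $B^\xi_n$. The first moves of Player I are non-empty sets which together cover $I$. After round $n$, fix blocks for each $B^\xi_n/B^\xi_{n-1}$ and surjections $e^\xi_n:\mu_\xi\to B^\xi_n$. In round $n+1$ of the game for $\mu_\eta$, Player I names the set consisting of
\begin{enumerate}
\item all $e^\xi_n(\gamma)$ with $\xi<\cf\lambda$ and $\gamma<\min\{\mu_\xi,\mu_\eta\}$;
\item the elements of all blocks of $B^{\eta+1}_n$ that meet $B^\eta_n$.
\end{enumerate}
Each $B^\eta=\bigcup_nB^\eta_n$ is triangular with the chosen blocks. By (i), these sets form a continuous increasing chain, and their union is $I$. By (ii), $B^\eta$ is full in $B^{\eta+1}$. So $B^0$ and all $B^{\eta+1}/B^\eta$ are triangular, and hence so is $P$.
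\end{proof}

\section{The Decomposition Theorem}

The plan is as follows. Acyclicity passes from $N$ to the product $N^\Omega$, and by Lemma \ref{quotient} a total measure carries it further to $L_\kappa(N)$. In $L_\kappa(N)$ we can attach a separate coin toss to each obstruction to triangularity. Every value of a solution depends on only countably many tosses. If there are stationarily many obstructions, then at one of them the solution built so far ignores the relevant toss. Comparing the two outcomes then removes that obstruction.

\begin{theorem}\label{main}
Assume $\ME(\lambda,\theta)$. Let $R$ be any ring, $N$ a module with $|N|<\theta$, and $P$ a complex whose basis has size at most $\lambda$. For every integer $k$ the following are equivalent:
\begin{enumerate}
\item $P$ is $(N,k)$-acyclic;
\item $P$ is $(N,k)$-triangular;
\item $P$ is $(N^{(\mu)},k)$-acyclic for every cardinal $\mu$.
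\end{enumerate}
In particular, under PMEA these are equivalent for all complexes and all $N$ with $|N|<\cc$.
\end{theorem}

The main step needs no extra axiom.

\begin{proposition}\label{random}
Let $N$ be any module and $L=L_\kappa(N)$. Every $(L,k)$-acyclic complex whose basis has size at most $\kappa$ is $(L,k)$-triangular.
\end{proposition}

We first derive the theorem from the proposition.

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{countable} and \ref{eklof} show that (ii) implies (iii), and (iii) trivially implies (i). Assume (i). Take a measure witnessing $\ME(\lambda,\theta)$ and the sequence $0\to N_0\to N^\Omega\to L\to0$ of Lemma \ref{quotient}, where $L=L_\kappa(N)$ and $\kappa\geq\lambda$.

We make two observations about a complex with countable basis. First, if it is $(L,j)$-acyclic, then it is $(N,j)$-acyclic. Indeed, regard an $N$-valued cocycle $z$ as taking constant values in $L$, write $z=fd$, and choose representatives for the values of $f$ on the basis. The equality $z=fd$ consists of countably many equations, each true almost everywhere. Evaluate at a point where all of them hold.

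Secondly, if it is $(N,j)$-acyclic, then it is $(N_0,j)$-acyclic. Indeed, all values of an $N_0$-valued cocycle vanish outside a single null set. Choose a solution at each point of that set, and take zero elsewhere.

We now show by downward induction on $j\geq k$ that $P$ is $(L,j)$-acyclic. This is trivial for large $j$. If $P$ is $(L,j+1)$-acyclic, then it is $(L,j+1)$-triangular by Proposition \ref{random}. By the observations it is $(N_0,j+1)$-triangular, so $H^{j+1}(P,N_0)=0$ by Lemma \ref{eklof}. The exact sequence
\[ H^j(P,N)^\Omega=H^j(P,N^\Omega)\longrightarrow H^j(P,L)\longrightarrow H^{j+1}(P,N_0) \]
gives $H^j(P,L)=0$. Thus $P$ is $(L,k)$-acyclic. Proposition \ref{random} and the first observation now yield (ii).
\end{proof}

The regular case of the remaining proof follows the pattern of the argument of Eklof and Fuchs \cite{EF} for large direct sums, and of the arguments for Cohen reals in \cite{BLS,UW}.

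\begin{proof}[Proof of Proposition \ref{random}]
Fix $n$ and consider only complexes with $P_i=0$ for $i>n$. We use downward induction on $k$. For $k>n$, any chain of closed sets with countable differences will do. Assume the assertion for $k+1$, and argue by induction on $\lambda=|I|$. If $I$ is countable, take a single block. So let $\lambda$ be uncountable.

The complex $P$ is $(L,k+1)$-triangular. Fix blocks witnessing this; the word \emph{full} will refer to them. By Lemmas \ref{hill} and \ref{eklof},
\begin{equation}\label{high}
H^i(B/A,L)=0\qquad\text{for all full $A\subseteq B$ and all $i>k$.}
\end{equation}
It follows that every $k$-cocycle on $A$ extends to a $k$-cocycle on $B$. For if $z$ is its extension by zero, then $zd$ is a $(k+1)$-cocycle of $B/A$. So $zd=gd$ for some $g$ vanishing on $A$, and $z-g$ is the required extension. Taking $B=I$, we see that every full set is $(L,k)$-acyclic. By induction, the full sets of size less than $\lambda$ are $(L,k)$-triangular. If $\lambda$ is singular, Proposition \ref{singular} finishes the proof.

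Let $\lambda$ be regular. Write $I$ as the union of a continuous chain $\langle I_\alpha:\alpha<\lambda\rangle$ of full sets of size less than $\lambda$, with $I_0=\emptyset$. Passing to a continuous subchain, we may assume that whenever $H^k(I_\beta/I_\alpha,L)\neq0$ for some $\beta>\alpha$, this already holds for $\beta=\alpha+1$. Put
\[ S=\{\delta<\lambda:H^k(I_{\delta+1}/I_\delta,L)\neq0\}, \]
and note that $0\notin S$. Suppose that $S$ is not stationary, and take a club which contains $0$ and misses $S$. For consecutive members $\alpha<\beta$ of this club, $I_\beta/I_\alpha$ is $(L,k)$-acyclic by \eqref{high} and the choice of the chain. It is therefore $(L,k)$-triangular by induction, and so is $P$.

It remains to refute the stationarity of $S$. For $\delta\in S$ choose a $k$-cocycle $c_\delta$ on $I_{\delta+1}$ which vanishes on $I_\delta$ and is not a coboundary of $I_{\delta+1}/I_\delta$. We construct a continuous chain of $k$-cocycles $z_\alpha$ on $I_\alpha$, and distinct coordinates $t_\delta<\kappa$ for $\delta\in S$. Given $z_\delta$, extend it to a cocycle $y_\delta$ on $I_{\delta+1}$. If $\delta\notin S$, put $z_{\delta+1}=y_\delta$. If $\delta\in S$, the values of $y_\delta$ and $c_\delta$ on the basis depend altogether on fewer than $\lambda\leq\kappa$ coordinates. Choose $t_\delta$ different from these and from all earlier $t_\gamma$, and put
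\[ z_{\delta+1}=y_\delta+\varepsilon_{t_\delta}c_\delta. \]
The union $z$ of the $z_\alpha$ is a $k$-cocycle of $P$. Hence $z=fd$ for some $f:P_{k-1}\to L$.

For each basis element $x$ of $P_{k-1}$, the set of $\delta\in S$ such that $f(x)$ depends on $t_\delta$ is countable, hence bounded in $\lambda$. So there is a club of ordinals $\delta$ which strictly bound these sets for all such $x\in I_\delta$. If $S$ is stationary, choose $\delta\in S$ in this club and put $g=\partial_{t_\delta}f$. By \eqref{partial}, $g$ vanishes on $I_\delta$, and on $I_{\delta+1}$ we have
\[ gd=\partial_{t_\delta}z=\partial_{t_\delta}(y_\delta+\varepsilon_{t_\delta}c_\delta)=c_\delta. \]
Thus $c_\delta$ is a coboundary of $I_{\delta+1}/I_\delta$, contrary to its choice.
\end{proof}

\section{Application to Whitehead's question}

An axiom named in the heading of a statement is assumed in that statement.

\begin{theorem}[PMEA]\label{modules}
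Let $M$ be an $R$-module of finite projective dimension $n$.
\begin{enumerate}
\item If $|N|<\cc$ and $\Ext^i_R(M,N)=0$ for all $i\geq k$, then $\Ext^i_R(M,N^{(\mu)})=0$ for all $i\geq k$ and all $\mu$.
\item If $|R|<\cc$ and $M\neq0$, then $\Ext^n_R(M,R)\neq0$.
\end{enumerate}
In particular, over a left hereditary ring $R$ of cardinality less than $\cc$, every module $M$ with $\Ext^1_R(M,R)=0$ is projective.
\end{theorem}

\begin{proof}
By Eilenberg's trick, $M$ has a free resolution of finite length. Applying Theorem \ref{main} to it gives (i). If (ii) failed, then $\Ext^n_R(M,-)$ would vanish on all free modules by (i). This functor is right exact, so it would be zero, contrary to the choice of $n$.
\end{proof}

The bound $\cc$ is sharp. Over the ring $R$ of $p$-adic integers, the quotient field $M$ has projective dimension $1$, while $\Ext^1_R(M,R)=0$.

\begin{corollary}\label{whitehead}
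PMEA implies that every Whitehead group is free. If $\cc$ is real-valued measurable, then every Whitehead group of cardinality at most $2^{\cc}$ is free. If Lebesgue measure extends to a total measure, then every Whitehead group whose cardinality is at most the first weakly inaccessible cardinal is free.
\end{corollary}

\begin{proof}
By Lemma \ref{hyp} it suffices to treat a Whitehead group $G$ with $|G|\leq\lambda$ under $\ME(\lambda,\aleph_1)$. Take a free resolution $0\to P_1\to P_0\to G\to0$ of rank at most $\lambda$. Theorem \ref{main} gives $\Ext(G,P_1)=0$, so the resolution splits.
\end{proof}

For $N=\Z$ more is true. Recall that an $\aleph_1$-free group $G$ is \emph{coseparable} if $\Ext(G,\Z)$ is torsion-free. Under CH there are non-free coseparable groups \cite{Ch}. To exclude them we adapt Stepr\=ans' theorem that discretely normed groups are free (\cite{Ste}; see also \cite{KK,DRS}), replacing the homogeneity of the norm by a weaker condition. A \emph{gauge} on a rational vector space $V$ is a function $\|\cdot\|:V\to[0,\infty)$ such that
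\[ \|v+w\|\leq\|v\|+\|w\|,\qquad\|qv\|\leq\|v\|\ \text{ for }|q|\leq1,\qquad\lim_{n\to\infty}\|v/n\|=0. \]

\begin{lemma}\label{gauge}
Let $G$ be a subgroup of a rational vector space with a gauge. If there is $r>0$ such that $\|g\|\geq r$ for all non-zero $g\in G$, then $G$ is free.
\end{lemma}

\begin{proof}
Suppose first that $G$ has a finite maximal independent set $g_1,\dots,g_m$, generating $F$. Choose $n$ with $\sum_i\|g_i/n\|<r$. Represent the cosets of $F$ by elements with coordinates in $[0,1)$. If there were more than $n^m$ cosets, two representatives would differ by at most $1/n$ in each coordinate, and their difference would have gauge less than $r$. So $G$ is finitely generated. By Pontryagin's criterion, the lemma holds for countable $G$.

Let $G$ be uncountable and argue by induction on $|G|$. Put $V=\Q G$. For $v\in V$ there is at most one $g\in G$ with $\|g-v\|<r/2$. Call it $\rho(v)$ when it exists. Write $V$ as the union of a continuous chain of subspaces $V_\alpha$ of smaller cardinality which are closed under $\rho$, with $V_0=0$. The formula $\|v+V_\alpha\|=\inf_{w\in V_\alpha}\|v-w\|$ defines a gauge on $V/V_\alpha$. By closure under $\rho$, it is at least $r/2$ on the image of $G\setminus V_\alpha$. By induction, each $(G\cap V_{\alpha+1})/(G\cap V_\alpha)$ is free. Hence so is $G$.
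\end{proof}

\begin{theorem}\label{cosep}
Assume $\ME(\lambda,\aleph_1)$. Let $p$ be a prime and $G$ a torsion-free group with $|G|\leq\lambda$ and $\bigcap_np^nG=0$. If $\Ext(G,\Z)$ has no element of order $p$, then $G$ is free. In particular, PMEA implies that every coseparable group is free.
\end{theorem}

\begin{proof}
The hypothesis on $\Ext(G,\Z)$ says that every homomorphism $G\to\Z/p\Z$ lifts to $\Z$. Let $\nu$ be a measure on $\Omega$ witnessing $\ME(\lambda,\aleph_1)$, and let $\langle e_j:j\in J\rangle$ be a basis of $G/pG$. Since $|J|\leq\lambda$, there are independent, uniformly distributed functions $\xi_j:\Omega\to\Z/p\Z$. For $x\in\Omega$ let $\chi_x:G\to\Z/p\Z$ be given by $e_j\mapsto\xi_j(x)$. Choose any lift $\varphi_x:G\to\Z$ of $\chi_x$ and extend it linearly to $\Q G$. As $\nu$ is total, we may define
\[ \|v\|=\int_\Omega\min\{1,|\varphi_x(v)|\}\,d\nu(x)\qquad(v\in\Q G). \]
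This is a gauge, the last condition holding by dominated convergence. A non-zero $g\in G$ has the form $p^nh$ with $h\notin pG$. With probability $1-1/p$ we have $\chi_x(h)\neq0$, and then $|\varphi_x(g)|\geq1$. So $\|g\|\geq1/2$, and Lemma \ref{gauge} applies.
\end{proof}

Uniformization shows that the bound $2^{\cc}$ in Corollary \ref{whitehead} is exact.

\begin{proposition}
If a measurable cardinal is consistent, then it is consistent that $\cc$ is real-valued measurable and that there is a non-free Whitehead group of cardinality $(2^{\cc})^+$.
\end{proposition}

\begin{proof}
Start in $L[U]$, where $\kappa$ is measurable, and put $\gamma=\kappa^+$. There GCH holds, and $\Diamond_S$ holds for a non-reflecting stationary set $S\subseteq\gamma$ of ordinals of cofinality $\omega$. Under these hypotheses, \cite[Propositions 3.5, 5.2, 5.3 and Theorem 4.9]{SS} give a cardinal-preserving extension without new $\gamma$-sequences in which there is a non-free group $H$ of cardinality $\gamma^+$ with $\Ext(H,W)=0$ for all groups $W$ with $|W|\leq\kappa$. In this extension $\kappa$ is still measurable and $2^\kappa=\kappa^+$. Since $|L_\kappa(\Z)|=\kappa$, we have $\Ext(H,L_\kappa(\Z))=0$.

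Now force with $\B_\kappa$. Then $\kappa=\cc$ is real-valued measurable \cite{So}, and $2^{\cc}=\kappa^+$. Write $H=F/K$ with $F$ free. The elements of $L_\kappa(\Z)$ correspond to the names for integers. So a name for a homomorphism $K\to\Z$ gives a homomorphism $K\to L_\kappa(\Z)$, and this extends to $F$. Hence $H$ is a Whitehead group in the final model. It is still not free, because ccc forcing preserves non-freeness \cite[Lemma 6.2]{BLS}.
\end{proof}

\section{Application to the questions of Baer and Kulikov}

We now make the building blocks explicit. The conditions below go back to Baer's treatment of the countable case \cite{Ba}.

\begin{definition}
Let $N$ be a group. A prime $p$ is \emph{stable} for $N$ if $p^mN=p^{m+1}N$ for some $m$. Let $\Pi(N)$ be the set of stable primes with $pN\neq N$. A group $X$ with $\Z\subseteq X\subseteq\Q$ is \emph{$N$-admissible} if
\begin{enumerate}
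\item the $p$-component $(X/\Z)_p$ is finite whenever $p$ is not stable;
\item $(X/\Z)_p=0$ for all but finitely many $p$ with $pN\neq N$.
\end{enumerate}
\end{definition}

Admissibility depends only on the isomorphism type of $X$. For a reduced torsion group $N$, the set $\Pi(N)$ consists of the primes at which $N$ has a non-zero bounded component. The next lemma holds in ZFC.

\begin{lemma}\label{baer}
Let $N$ be a group.
\begin{enumerate}
\item If $G$ is filtered by $N$-admissible groups, then $\Ext(G,N)=0$.
\item Suppose that $|N|<\cc$, that $H$ is torsion-free of finite rank and that $\Ext(H,N)=0$. Then every torsion-free quotient of $H$ of rank one is $N$-admissible.
\item If $N$ is torsion, then it has a countable quotient $N'$ with the same stable primes and with $\Pi(N')=\Pi(N)$, hence with the same admissible groups.
\item If $\Ext(H,N)=0$ and $tH$ is the torsion subgroup of $H$, then $\Ext(H/tH,N)=0$.
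\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Eklof's lemma it suffices to treat an admissible group $X$. The group $\Ext(X,N)$ is a divisible quotient of $\prod_p\Ext((X/\Z)_p,N)$, so it is enough to see that this product is bounded. The factors with $pN=N$ vanish, hence almost all factors do. If $(X/\Z)_p$ is finite, its factor is bounded. Otherwise some $p^mN$ is $p$-divisible. The factor then embeds into $\Ext((X/\Z)_p,N/p^mN)$, which is killed by $p^m$.

(ii) Let $X$ be such a quotient, and let $F\subseteq H$ be free of the same rank as $H$. Identify the image of $F$ in $X$ with $\Z$, so that $X/\Z$ is a quotient of $C=H/F$. The group $\Ext(C,N)$ is a quotient of $\Hom(F,N)$, so it has size less than $\cc$. The same is then true of $\Ext(C',N)$ for every $C'\subseteq C$.

If $(X/\Z)_p$ is infinite, then so is $C_p$. Since $C$ embeds into a finite power of $\Q/\Z$, it contains $\Z(p^\infty)$. Now $\Ext(\Z(p^\infty),N)$ maps onto $\varprojlim N/p^mN$, which has size at least $\cc$ unless $p$ is stable. Similarly, $C$ contains the direct sum of the groups $\Z/p\Z$ over the primes with $(X/\Z)_p\neq0$. So the product of the corresponding groups $N/pN$ has size less than $\cc$, and almost all of them are zero.

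(iii) Treat each primary component $N_p$ separately. If it is divisible, take the quotient $0$. If $p\in\Pi(N)$, take $\Z/p\Z$. Otherwise a basic subgroup of $N_p$ is unbounded, and it is a quotient of $N_p$ by Szele's theorem \cite[Theorem 36.1]{Fu}. Take a countable unbounded summand of it.

(iv) We may assume that $N$ is reduced. If $H$ has an element of order $p$, then $N/pN\cong\Ext(\Z/p\Z,N)=0$. So the $p$-torsion subgroup of $N$ is divisible, and hence zero. Therefore $\Hom(tH,N)=0$, and $\Ext(H/tH,N)$ embeds into $\Ext(H,N)$.
\end{proof}

\begin{theorem}\label{pairs}
Assume $\ME(\lambda,\theta)$. Let $N$ be a torsion group or a group with $|N|<\theta$, and let $G$ be torsion-free with $|G|\leq\lambda$. Then $\Ext(G,N)=0$ if and only if $G$ is filtered by $N$-admissible groups. In particular, under PMEA this holds for all torsion-free $G$ whenever $N$ is torsion or $|N|<\cc$.
\end{theorem}

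\begin{proof}
One direction is Lemma \ref{baer}(i). Let $\Ext(G,N)=0$. This passes to quotients of $N$, so by Lemma \ref{baer}(iii) we may assume $|N|<\theta$. We may also assume $N\neq0$, since otherwise all groups of rank one are admissible.

By Theorem \ref{main}, a free resolution $P_1\to P_0$ of $G$ of rank at most $\lambda$ is $(N,1)$-triangular. Let $\langle I_\alpha\rangle$ be a witnessing chain. Each $I_{\alpha+1}/I_\alpha$ is a map $K\to F$ of free groups such that $\Hom(F,N)\to\Hom(K,N)$ is onto. Its kernel is a free summand of $K$ with no non-zero homomorphism to $N$, so it is zero. Considering the last block in the support of an element, we see that the differential of each $I/I_\alpha$ is injective too. Therefore the groups $G_\alpha=H_0(I_\alpha)$ form a continuous chain of subgroups with union $G$ and countable successive quotients. Moreover, $I/I_\alpha$ is a free resolution of $G/G_\alpha$, so $\Ext(G/G_\alpha,N)=0$ by Lemma \ref{eklof}.

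Replace each $G_\alpha$ by its pure closure. The chain remains continuous with countable quotients, and $\Ext(G/G_\alpha,N)=0$ persists by Lemma \ref{baer}(iv). Now $G_{\alpha+1}/G_\alpha$ is the union of a chain of pure subgroups of ranks $0,1,2,\dots$, on each of which $\Ext(-,N)$ vanishes. The quotients of this chain are admissible by Lemma \ref{baer}(ii).
\end{proof}

\begin{corollary}[PMEA]\label{finite}
Let $N$ be torsion or $|N|<\cc$, and suppose that $\Pi(N)$ is finite. Put $A=\Z[1/p:p\text{ is stable for }N]$. A torsion-free group $G$ satisfies $\Ext(G,N)=0$ if and only if $A\otimes G$ is a free $A$-module. In particular, a torsion-free group $G$ with $|G|<\cc$ and $\Ext(G,G)=0$ is free over a subring of $\Q$.
\end{corollary}

\begin{proof}
The group $A$ is admissible, and $A\otimes X\cong A$ for every admissible $X$. Since $G$ embeds into $A\otimes G$, the equivalence follows from Theorem \ref{pairs}. If $N=G$ is torsion-free, then $p$ is stable only when $pG=G$. So $\Pi(G)$ is empty and $A\otimes G=G$.
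\end{proof}

We turn to Kulikov's question. Part (ii) of the next theorem does not use PMEA.

\begin{theorem}[PMEA]\label{kulikov}
Let $N$ be torsion or $|N|<\cc$, and let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $\Pi(N)$ is finite, there is a $\lambda$-universal group for $N$.
\item If $\Pi(N)$ is infinite and $\lambda<\cc$, there is none.
\item If $\mu^{\aleph_0}\leq\lambda$ for all $\mu<\lambda$, there is a $\lambda$-universal group for $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $A^{(\lambda)}$, with $A$ as in Corollary \ref{finite}.

(ii) Let $U$ be torsion-free with $|U|<\cc$ and $\Ext(U,N)=0$. For a $p$-adic integer $\pi$, let $\pi(n)$ be its least non-negative residue modulo $p^n$. Given $u\in U\setminus pU$ and $v\in U$, at most one $\pi$ satisfies $v-\pi(n)u\in p^nU$ for all $n$. So for each $p\in\Pi(N)$ we can choose $\pi_p$ which does this for no such pair. In the rational vector space with basis $e$ and $x_p$ $(p\in\Pi(N))$, let $G$ be generated by $e$ and the elements
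\[ y_{p,n}=p^{-n}(x_p-\pi_p(n)e)\qquad(p\in\Pi(N),\ n<\omega). \]
Since $py_{p,n+1}-y_{p,n}\in\Z e$, we have $G/\Z e\cong\bigoplus_{p\in\Pi(N)}\Z[1/p]$. So $G$ is countable, and $\Ext(G,N)=0$ by Lemma \ref{baer}(i). Suppose that $G\subseteq U$. The pure closure of $\Z e$ in $U$ is admissible by Lemma \ref{baer}(ii),(iii). Hence $e\notin pU$ for some $p\in\Pi(N)$, and the pair $e,x_p$ contradicts the choice of $\pi_p$.

(iii) Here \emph{filtered} means filtered by $N$-admissible groups. By Theorem \ref{pairs} we need a filtered group of size at most $\lambda$ into which all others of that size embed. We use the approximation constructions of Eklof and Trlifaj \cite{ET2} and Salce \cite{Sa}.

Let $\mu=\mu^{\aleph_0}$ be infinite, and let $V$ be a group with $|V|\leq\mu$. For each of the at most $\cc$ admissible groups $X$, fix a countable free resolution $K_X\subseteq F_X$. Starting with $V$, repeat $\omega_1$ times the step of adjoining, by pushout, an extension to $F_X$ of every homomorphism from any $K_X$ into the current group. Take unions at limits. The result is a group $V^*\supseteq V$ of size at most $\mu$ such that $V^*/V$ is filtered. Every homomorphism $K_X\to V^*$ lands in an earlier stage, so $\Ext(X,V^*)=0$. By Eklof's lemma, $\Ext(G,V^*)=0$ for all filtered $G$.

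Write $\Q^{(\mu)}=F/K$ with $F$ free of rank $\mu$, and let $U_\mu$ be the pushout of $F$ and $K^*$ over $K$. Then $U_\mu/F\cong K^*/K$, so $U_\mu$ is filtered and has size $\mu$. Also $U_\mu/K^*\cong\Q^{(\mu)}$. A filtered group $G$ of size at most $\mu$ embeds into $\Q^{(\mu)}$, and the embedding lifts to $U_\mu$ because $\Ext(G,K^*)=0$. This settles the case $\lambda^{\aleph_0}=\lambda$.

In the remaining case, the hypothesis implies that $\lambda$ is the supremum of an increasing sequence of infinite cardinals $\mu_n=\mu_n^{\aleph_0}$ $(n<\omega)$. Put $V_0=0$ and $V_{n+1}=V_n^*\oplus U_{\mu_n}$. The union $U$ is filtered and has size $\lambda$. Let $G$ be filtered with $|G|\leq\lambda$. Hill's lemma \cite[Theorem 7.10]{GT} provides a family of subgroups of $G$, containing $0$ and closed under sums, such that each element of $G$ lies in a countable member and quotients of nested members are filtered. So $G$ is the union of a chain $0=G_0\subseteq G_1\subseteq\cdots$ in which $G_{n+1}/G_n$ is filtered and has size at most $\mu_n$.

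An embedding $G_n\to V_n$ extends to a homomorphism $G_{n+1}\to V_n^*$. Together with an embedding of $G_{n+1}/G_n$ into $U_{\mu_n}$, this gives an embedding $G_{n+1}\to V_{n+1}$ which extends the previous one. Hence $G$ embeds into $U$.
\end{proof}

The singular cardinal hypothesis gives $\mu^{\aleph_0}\leq\max\{\cc,\mu^+\}$ for every infinite $\mu$. Under it, Theorem \ref{kulikov} therefore covers all cases.

\begin{corollary}[PMEA]
Assume the singular cardinal hypothesis. Let $T$ be a torsion group and $\lambda$ an infinite cardinal. There is a $\lambda$-universal group for $T$ if and only if $\lambda\geq\cc$ or the reduced part of $T$ has only finitely many non-zero bounded primary components.
\end{corollary}

\end{document}
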